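\documentclass[a4paper,11pt]{article}
\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{An improved Brascamp--Lieb inequality for even log-concave measures\\ and the limits of the $L_2$ method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for even functions, the Hessian in the Brascamp--Lieb variance inequality can be replaced by $D^2V+\nabla V\otimes\nabla V/\langle\nabla V,x\rangle$. This holds for every even convex $C^2$ potential with a unique minimum point and for many non-convex ones. It remains true when the measure is multiplied by an even log-concave function, and requires neither rotational invariance nor pinching. It settles a problem left open by Cordero-Erausquin, Livshyts and Rotem. The proof rests on the logarithmic Brunn--Minkowski inequality, whose local form it implies in turn. We also prove that two criteria proposed for reaching such results by the $L_2$ method hold only for rotationally invariant measures. One of them is the hereditary convexity of Cordero-Erausquin and Eskenazis, so their question has a negative answer.
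\end{abstract}

\section{Introduction}

The Brunn--Minkowski inequality says that the $n$-th root of the volume is concave under Minkowski combinations of convex bodies in $\R^n$. B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ} conjectured, and proved in the plane, that origin-symmetric bodies satisfy the stronger inequality
\begin{equation}\label{eq:logBM}
 \mu\big((1-t)K+_0tL\big)\ge\mu(K)^{1-t}\mu(L)^t,\qquad t\in[0,1],
\end{equation}
when $\mu$ is the Lebesgue measure. Here $(1-t)K+_0tL$ is the largest convex body whose support function is at most $h_K^{1-t}h_L^t$. Saroglou \cite{Sar} showed that the conjecture implies \eqref{eq:logBM} for every even log-concave measure $\mu$, and with it the (B) conjecture. The dimensional Brunn--Minkowski conjecture follows as well \cite{LMNZ}. A proof of \eqref{eq:logBM} in all dimensions was recently released by OpenAI \cite{OAI}.

\medskip

The analytic counterpart of the Brunn--Minkowski inequality is the variance inequality of Brascamp and Lieb \cite{BL},
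\[
 \Var_\eta(f)\le\int_{\R^n}\big\langle(D^2V)^{-1}\nabla f,\nabla f\big\rangle\di\eta,
\]
where $\eta$ is the probability measure proportional to $e^{-V}$ and $V$ is convex. One expects a gain when $V$ and $f$ are even. The sought form of this gain is
\begin{equation}\label{eq:T}
 \Var_\eta(f)\le\int_{\R^n}\big\langle(D^2V+T)^{-1}\nabla f,\nabla f\big\rangle\di\eta,
 \qquad T(x)x=\nabla V(x),
\end{equation}
where $T$ is a field of symmetric matrices, and $\eta$ is now \emph{any} even probability measure that is log-concave with respect to $e^{-V}\di x$. The condition on $T$ is the one under which \eqref{eq:T} yields the (B) property.

For the Gaussian measure, \eqref{eq:T} holds with $T=\mathrm{Id}$; see \cite{CFM}. Cordero-Erausquin and Rotem \cite{CR} proved it for $V=w(|x|)$ with $T=\frac{w'(|x|)}{|x|}\mathrm{Id}$. Armeniakos, Kolesnikov and Ulivelli \cite{AKU} treated $V=w(\|x\|_K)$ under the pinching condition $\alpha\,\mathrm{Id}\le D^2\frac12\|x\|_K^2\le\beta\,\mathrm{Id}$. Their matrix satisfies $Tx=\gamma\nabla V$ with $\gamma=\alpha/\beta$, and it leads to the dimensional exponent $\gamma/n$. Cordero-Erausquin, Livshyts and Rotem \cite{CLR} formulated \eqref{eq:T} for general even convex potentials and obtained a version for unconditional measures and functions. They point out that \eqref{eq:T} is a stronger statement than the (B) property, and that \cite{OAI} does not establish it.

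\medskip

These results all come from the $L_2$ method. Bochner's formula reduces \eqref{eq:T} to the second-order Poincar\'e inequality
\begin{equation}\label{eq:P}
 \int\langle T\nabla u,\nabla u\rangle\di\eta\le\int\|D^2u\|_{\HS}^2\di\eta\qquad\text{for all even }u\in C^2(\R^n);
\end{equation}
see \cite[Proposition 1.3]{CLR}. A related criterion is due to Cordero-Erausquin and Eskenazis \cite{CE}, who build on \cite{KL,EM}; see also \cite{AU}. Write $\mathcal Lu=\Delta u-\langle\nabla V,\nabla u\rangle$. The measure $e^{-V}\di x$ is called \emph{hereditarily convex} if
\begin{equation}\label{eq:her}
 \Big(\int\mathcal Lu\di\eta\Big)^2\le
 \int\Big(\|D^2u\|_{\HS}^2+\langle D^2V\,\nabla u,\nabla u\rangle\Big)\di\eta\;\cdot\int\mathcal L\Big(\frac{|x|^2}2\Big)\di\eta
\end{equation}
for all even $u$ and all $\eta$ as above. They ask whether every even log-concave measure has this property, which would imply both the (B) and the dimensional Brunn--Minkowski inequalities.

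\paragraph{Main results.}
We show that \eqref{eq:T} holds in general, and that \eqref{eq:P} and \eqref{eq:her} do not. Throughout, $n\ge2$. Call a continuous even function $V:\R^n\to\R$ \emph{admissible} if it is of class $C^2$ on $\R^n\setminus\{0\}$ and satisfies there
\[
 \langle\nabla V,x\rangle>0,\qquad
 \HH_V:=D^2V+\frac{\nabla V\otimes\nabla V}{\langle\nabla V,x\rangle}\ge0 .
\]
Every even convex $C^2$ function with a unique minimum point is admissible. In \cite{CLR} this uniqueness is implicit in the requirement that $D^2V+T$ be positive definite. A second example is $V=w(\|x\|_K)$, where $K$ is an origin-symmetric convex body with $C^2$ boundary and $w\in C([0,\infty))\cap C^2((0,\infty))$ satisfies $w'>0$ and $w''(s)+w'(s)/s\ge0$. Indeed, with $s=\|x\|_K$,
\[
 \HH_V=\Big(w''(s)+\frac{w'(s)}s\Big)\nabla\|x\|_K\otimes\nabla\|x\|_K+w'(s)\,D^2\|x\|_K .
\]

\begin{theorem}\label{thm:BL}
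Let $V$ be admissible, let $q$ be an even log-concave function, and suppose that $\di\eta=e^{-V}q\di x$ is a probability measure. Then every even $f\in C(\R^n)\cap C^1(\R^n\setminus\{0\})$ satisfies
\begin{equation}\label{eq:BL}
 \Var_\eta(f)\le\int_{\R^n}\Big\langle\Big(D^2V+\frac{\nabla V\otimes\nabla V}{\langle\nabla V,x\rangle}\Big)^{-1}\nabla f,\nabla f\Big\rangle\di\eta .
\end{equation}
\end{theorem}

Thus \eqref{eq:T} holds with the explicit, affinely covariant matrix $T=\nabla V\otimes\nabla V/\langle\nabla V,x\rangle$. If $D^2V$ is positive definite, \eqref{eq:BL} subtracts from the classical integrand the term
\[
 \frac{\langle(D^2V)^{-1}\nabla V,\nabla f\rangle^2}{\langle\nabla V,x\rangle+\langle(D^2V)^{-1}\nabla V,\nabla V\rangle}.
\]
In the radial direction we obtain the full gain, where \cite{AKU} has the fraction $\gamma$ of it. Unlike \cite{CR,AKU}, we obtain no gain along the level sets of $V$. Remark \ref{rem:sharp} shows that no fixed proportional gain is possible there for all norms.

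\medskip

The second result shows that the two criteria above cannot go beyond the setting of \cite{CR}.

\begin{theorem}\label{thm:rigid}
Let $V\in C^2(\R^n)$ be even and convex with $\int e^{-V}<\infty$. Let $\eta$ range over the compactly supported even probability measures that are log-concave with respect to $e^{-V}\di x$. The following are equivalent.
\begin{enumerate}
 \item[(i)] There is a measurable field $T$ of symmetric matrices, with $Tx=\nabla V$ and $D^2V+T\ge0$, such that \eqref{eq:P} holds for all $\eta$.
 \item[(ii)] Inequality \eqref{eq:her} holds for all $\eta$ and all even $u\in C^2(\R^n)$.
 \item[(iii)] $V$ is rotationally invariant.
\end{enumerate}
\end{theorem}

In particular, a linear change of variables can produce (i) or (ii) only when the level sets of $V$ are homothetic ellipsoids.

\medskip

Theorem \ref{thm:BL} gives an improved Pr\'ekopa theorem for even functions. It extends the log-concavity principle of \cite{CE} from rotationally invariant weights to arbitrary even log-concave ones, for potentials with $\langle\nabla V,x\rangle>0$.

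\begin{theorem}\label{thm:Prekopa}
Let $I$ be an open interval and let $V\in C^2(I\times\R^n)$ be such that each $V(t,\cdot)$ is admissible. Suppose that
\begin{equation}\label{eq:Prekopa}
 \partial_t^2V+2\langle\nabla\partial_tV,\xi\rangle+\langle\HH_{V(t,\cdot)}\xi,\xi\rangle\ge0
 \qquad\text{for all }t\in I,\ x\ne0,\ \xi\in\R^n .
\end{equation}
Then, for every even log-concave function $q$, the function $t\mapsto\int e^{-V(t,x)}q(x)\di x$ is log-concave, provided it is finite.
\end{theorem}

Finally, we record that the pinching, the smoothness and the loss in the exponent can all be removed from \cite[Theorem 1.4]{AKU}. This is a short consequence of \eqref{eq:logBM} and the arguments of \cite{Sar,LMNZ}.

\begin{proposition}\label{prop:gauge}
Let $K$ be an origin-symmetric convex body and $q$ an even log-concave function. Let $w:[0,\infty)\to\R$ be continuous and non-decreasing, with $t\mapsto w(e^t)$ convex. Then $\di\mu=e^{-w(\|x\|_K)}q\di x$ satisfies \eqref{eq:logBM}, and
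\[
 \mu\big((1-t)A+tB\big)^{\frac1n}\ge(1-t)\mu(A)^{\frac1n}+t\mu(B)^{\frac1n}
\]
for all origin-symmetric convex bodies $A,B$ and all $t\in[0,1]$.
\end{proposition}

\paragraph{Structure of the manuscript.}
Section 2 fixes the notation and states the results we quote. Section 3 adapts the spectral bound for the weighted Hilbert operator to the level sets of an admissible potential. Theorem \ref{thm:BL} is proved in Section 4 and Theorem \ref{thm:rigid} in Section 5. The concavity statements are derived in Section 6.

\paragraph{Further context for the results.}
Theorem \ref{thm:rigid} is independent of \cite{OAI}. For $n\ge3$ the other results use the main theorem of that preprint, which we quote and do not reprove. Some input of this strength is unavoidable, since \eqref{eq:BL} implies the local form of \eqref{eq:logBM} (Remark \ref{rem:sharp}). Combining an inequality on each level set with a one-dimensional estimate is the scheme of \cite{CR}, used for norms in \cite{AKU,CLR}. For homogeneous potentials, strong Brascamp--Lieb inequalities were related to local $L_p$-Brunn--Minkowski inequalities in \cite{CKLR,KLR}. What is new in our proof is a choice of test function that works for level sets of varying shape and for an arbitrary weight $q$.

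\section{Preliminaries}

For a positive semidefinite matrix $M$ we set
\[
 \langle M^{-1}z,z\rangle=\sup_{v\in\R^n}\big\{2\langle z,v\rangle-\langle Mv,v\rangle\big\}\in[0,\infty],
\]
and we agree that $0\cdot\infty=0$. The variance is $\Var_\eta(f)=\frac12\iint(f(x)-f(y))^2\di\eta(x)\di\eta(y)\in[0,\infty]$.

Let $K$ be an origin-symmetric convex body with $C^2$ boundary and outer unit normal $\nu_K$. Put $\Phi_K=\frac12\|\cdot\|_K^2$ and $\di\sigma_K(y)=\langle y,\nu_K(y)\rangle\di\mathcal H^{n-1}(y)$, so that
\begin{equation}\label{eq:polar}
 \int_{\partial K}F\di\sigma_K=\int_{\mathbb S^{n-1}}F\Big(\frac\theta{\|\theta\|_K}\Big)\|\theta\|_K^{-n}\di\theta .
\end{equation}
By homogeneity, $D^2\Phi_K(y)y=\nabla\Phi_K(y)$. Hence, with respect to $D^2\Phi_K(y)$, a point $y\in\partial K$ is a unit vector orthogonal to $T_y\partial K$. The restriction of $D^2\Phi_K(y)$ to $T_y\partial K$ is the centroaffine metric $g_K=\mathrm{II}/\langle y,\nu_K\rangle$ of \cite{KM,Mil}, which we allow to be degenerate. For $c\in C^1(\partial K)$ with $0$-homogeneous extension $\tilde c$, we write
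\begin{equation}\label{eq:grad}
 |\nabla c|_K^2:=\sup_{\xi\in T_y\partial K}\big\{2\partial_\xi c-g_K(\xi,\xi)\big\}
 =\big\langle(D^2\Phi_K)^{-1}\nabla\tilde c,\nabla\tilde c\big\rangle .
\end{equation}

We use the following theorem.

\begin{theorem}[\cite{OAI}, with \cite{Sar}]\label{thm:OAI}
Inequality \eqref{eq:logBM} holds for every even log-concave measure $\mu$ on $\R^n$ and all origin-symmetric convex bodies $K,L$.
\end{theorem}

Its infinitesimal form is computed in \cite[Lemma 2.1]{HKL} and written in centroaffine terms in \cite[Proposition 3.1]{AKU}. Let $\di\mu=q\di x$, where $q$ is smooth, positive, even and log-concave. Let $K$ be origin-symmetric and smooth with positive curvature, and let $c$ be a smooth even function on $\partial K$. Then
\begin{equation}\label{eq:local}
 \int_{\partial K}\dv(xq)\,c^2\di\sigma_K-\frac1{\mu(K)}\Big(\int_{\partial K}c\,q\di\sigma_K\Big)^2
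 \le\int_{\partial K}|\nabla c|_K^2\,q\di\sigma_K .
\end{equation}
In the notation of \cite{AKU}, this is the bound $\lambda_{1,e}(\mathcal D_{K,\mu})\ge n$ for the weighted Hilbert operator.

\section{The weighted Hilbert operator on the level sets}

The level sets of an admissible potential may have flat points, so we first relax the hypotheses of \eqref{eq:local}.

\begin{lemma}\label{lem:local}
Inequality \eqref{eq:local} holds for every origin-symmetric convex body $K$ with $C^2$ boundary, every even $c\in C^1(\partial K)$, and every even log-concave $q\in C_c^\infty(\R^n)$ with $q\not\equiv0$.
\end{lemma}

\begin{proof}
Regard $c$ as a $0$-homogeneous function, and write all integrals on $\mathbb S^{n-1}$ by \eqref{eq:polar} and \eqref{eq:grad}. Suppose first that $D^2\Phi_K$ is positive definite. Then both sides of \eqref{eq:local} are continuous with respect to $\Phi_K\in C^2(\mathbb S^{n-1})$, $c\in C^1(\mathbb S^{n-1})$ and $q\in C^1(\R^n)$. Convolutions of $q$ with centered Gaussians are smooth, positive, even and log-concave, so the claim follows by approximation.

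In general, choose $C$ with $|x|^2\le2C\Phi_K(x)$, and define $K_\delta$ by
\[
 \Phi_{K_\delta}=\frac{\Phi_K+\delta|x|^2/2}{1+C\delta}.
\]
The first case applies to $K_\delta$, and the left-hand side of \eqref{eq:local} converges as $\delta\to0$. We have $(D^2\Phi_{K_\delta})^{-1}\le(1+C\delta)(D^2\Phi_K)^{-1}$. Moreover $K\subset K_\delta$ and $q$ is non-increasing along rays, so $q(\theta/\|\theta\|_{K_\delta})\le q(\theta/\|\theta\|_K)$. Hence the right-hand side for $K_\delta$ is at most $1+o(1)$ times the one for $K$.
\end{proof}

From now on $V$ is admissible, and we abbreviate
\[
 a=\langle\nabla V,x\rangle,\qquad \HH=\HH_V,\qquad K_s=\{V\le s\},\qquad \sigma_s=\sigma_{K_s}.
\]
The matrix $\HH$ enters through the identity
\begin{equation}\label{eq:Hx}
 \nabla a=D^2V\,x+\nabla V=\HH x
\end{equation}
and through the next lemma.

\begin{lemma}\label{lem:levels}
For $s>V(0)$, the set $K_s$ is an origin-symmetric convex body with $C^2$ boundary, and
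\begin{equation}\label{eq:metric}
 g_{K_s}(\xi,\xi)=\frac{\langle\HH\xi,\xi\rangle}a\qquad\text{for }\xi\text{ tangent to }\partial K_s .
\end{equation}
The bodies $K_s$ shrink to $\{0\}$ as $s\downarrow V(0)$. For non-negative or integrable $F$,
\begin{equation}\label{eq:coarea}
 \int_{V(0)}^\infty\int_{\partial K_s}F\di\sigma_s\di s=\int_{\R^n}F\,a\di x .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Hx}, $\langle x,\nabla a\rangle\ge0$, so $a$ is positive and non-decreasing along rays. Hence $V$ is strictly increasing along rays and tends to infinity. Thus $K_s$ is a compact symmetric star body, and these bodies shrink to the origin. By the implicit function theorem, $\Phi=\frac12\|\cdot\|_{K_s}^2$ is of class $C^2$ away from the origin.

On $\partial K_s$ the vectors $\nabla\Phi$ and $\nabla V$ are parallel and $\langle\nabla\Phi,x\rangle=1$, so $\nabla\Phi=\nabla V/a$. Differentiate along a tangent vector $\xi$ and pair the result with $\xi$. Since $\langle\nabla V,\xi\rangle=0$, we get
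\[
 \langle D^2\Phi\,\xi,\xi\rangle=\frac{\langle D^2V\xi,\xi\rangle}a=\frac{\langle\HH\xi,\xi\rangle}a\ge0 .
\]
Together with $D^2\Phi\,x=\nabla\Phi$, this shows that $D^2\Phi\ge0$. So $K_s$ is convex and \eqref{eq:metric} holds. Finally, $\di\sigma_s=a|\nabla V|^{-1}\di\mathcal H^{n-1}$, and \eqref{eq:coarea} is the coarea formula.
\end{proof}

\section{The strong Brascamp--Lieb inequality}

\begin{proof}[Proof of Theorem \ref{thm:BL}]
Put $\Gamma=\langle\HH^{-1}\nabla f,\nabla f\rangle$. We may assume that $\int\Gamma\di\eta<\infty$ and, after rescaling $q$, that $V(0)=0$.

\medskip\noindent\emph{Step 1: reductions.}
Let $\chi\in C^1(\R)$ be bounded, constant near $f(0)$, and such that $|\chi'|\le1$. Replacing $f$ by $\chi\circ f$ does not increase $\Gamma$. Such functions $\chi$ approximate the identity pointwise. By Fatou's lemma, we may therefore assume that $f$ is bounded and constant near the origin.

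The function $q$ is continuous and positive on the interior $\Omega$ of its support. Exhaust $\Omega$ by compact symmetric convex sets $C_j$. Let $q_j$ be the convolution of $q\mathbf 1_{C_j}$ with a smooth, even, log-concave mollifier of small compact support. If the supports are small enough, then $q_j\le2q$ and $q_j\to q$ almost everywhere. By dominated convergence, we may assume that $q\in C_c^\infty(\R^n)$. Subtracting a constant from $f$, we also assume that $\int f\di\eta=0$.

\medskip\noindent\emph{Step 2: the test function.}
For $s>0$ define
\[
 m(s)=\int_{K_s}q\di x,\qquad F(s)=\int_{K_s}fq\di x,\qquad
 \psi(s)=\frac{e^s}{m(s)}\int_{K_s}f\di\eta .
\]
These functions are of class $C^1$, with $m>0$, and $\psi$ vanishes for large $s$. By \eqref{eq:coarea}, $(m\psi e^{-s})'=F'e^{-s}$. On $\R^n\setminus\{0\}$ consider the even $C^1$ functions
\[
 \varphi=f-\psi(V),\qquad c=\frac\varphi a .
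\]
Again by \eqref{eq:coarea}, and then by the equation for $\psi$,
\begin{equation}\label{eq:b}
 b(s):=\int_{\partial K_s}c\,q\di\sigma_s=F'-\psi m'=m(\psi'-\psi).
\end{equation}

\medskip\noindent\emph{Step 3: a pointwise inequality.}
Let $x\in\partial K_s$. By \eqref{eq:Hx} we have $a\nabla c=\nabla\varphi-c\,\HH x$. Hence \eqref{eq:grad} and \eqref{eq:metric} give
\begin{align*}
 a\,|\nabla c|_{K_s}^2&=\sup_{\xi\perp\nabla V}\big\{2\langle\nabla\varphi,\xi\rangle-2c\langle\HH x,\xi\rangle-\langle\HH\xi,\xi\rangle\big\},\\
 \langle x,\nabla(ac^2)\rangle&=2c\langle\nabla\varphi,x\rangle-c^2\langle\HH x,x\rangle .
\end{align*}
The sum of the right-hand sides is the supremum of $2\langle\nabla\varphi,v\rangle-\langle\HH v,v\rangle$ over the vectors $v=cx+\xi$ with $\xi\perp\nabla V$. Every such vector satisfies $\langle\nabla V,v\rangle=\varphi$, so $\langle\nabla\varphi,v\rangle=\langle\nabla f,v\rangle-\psi'(V)\varphi$. Therefore
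\begin{equation}\label{eq:pointwise}
 a\,|\nabla c|_{K_s}^2+\langle x,\nabla(ac^2)\rangle\le\Gamma-2\psi'(V)\varphi .
\end{equation}

\medskip\noindent\emph{Step 4: integration over the levels.}
Fix $\varepsilon>0$. Apply Lemma \ref{lem:local} to $K_s$ and $c$, multiply by $e^{-s}$, and integrate over $s>\varepsilon$. By \eqref{eq:coarea} and \eqref{eq:pointwise},
\[
 \int_{\{V>\varepsilon\}}\dv(xq)\,ac^2e^{-V}\di x-\int_\varepsilon^\infty\frac{b^2}m\,e^{-s}\di s
 \le\int_{\{V>\varepsilon\}}\Big(\Gamma-2\psi'(V)\varphi-\langle x,\nabla(ac^2)\rangle\Big)\di\eta .
\]
By the divergence theorem, the first integral equals
\[
 \int_{\{V>\varepsilon\}}\Big(\varphi^2-\langle x,\nabla(ac^2)\rangle\Big)\di\eta-B(\varepsilon),
 \qquad B(\varepsilon):=e^{-\varepsilon}\int_{\partial K_\varepsilon}\frac{\varphi^2q}a\di\sigma_\varepsilon .
\]
The terms containing $\nabla(ac^2)$ cancel, and we are left with
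\begin{equation}\label{eq:almost}
 \int_{\{V>\varepsilon\}}\big(\varphi^2+2\psi'(V)\varphi\big)\di\eta-\int_\varepsilon^\infty\frac{b^2}m\,e^{-s}\di s
 \le\int\Gamma\di\eta+B(\varepsilon).
\end{equation}
Expanding $\varphi^2$, we see that the left-hand side of \eqref{eq:almost} is
\[
 \int_{\{V>\varepsilon\}}f^2\di\eta+\int_\varepsilon^\infty\Big(-2\psi F'+\psi^2m'+2\psi'b-\frac{b^2}m\Big)e^{-s}\di s .
\]
By \eqref{eq:b}, the last integrand equals
\[
 \big(m(\psi'-\psi)^2-m'\psi^2\big)e^{-s}=m\,\psi'^2e^{-s}-\big(m\psi^2e^{-s}\big)' .
\]
Since $\psi$ vanishes for large $s$, its integral over $(\varepsilon,\infty)$ is non-negative. Hence
\begin{equation}\label{eq:final}
 \int_{\{V>\varepsilon\}}f^2\di\eta\le\int\Gamma\di\eta+B(\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 5: the origin.}
For small $s$ we have $f\equiv f(0)$ on $K_s$. Since $e^{-s}m(s)\le\eta(K_s)\le m(s)$, it follows that $|\psi(s)-f(0)|\le|f(0)|(e^s-1)$. Consequently, $B(\varepsilon)\le C\varepsilon^2m'(\varepsilon)$ for small $\varepsilon$. As $m'$ is integrable near zero, $B(\varepsilon_j)\to0$ along some sequence $\varepsilon_j\to0$. Passing to the limit in \eqref{eq:final} proves \eqref{eq:BL}.
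\end{proof}

\begin{remark}\label{rem:sharp}
Let $q$ be constant. For $f=a$, identity \eqref{eq:Hx} gives $\Gamma=\langle x,\nabla a\rangle$. Whenever integration by parts produces no boundary terms,
\[
 \int a\di\eta=n,\qquad \int\Gamma\di\eta=\int a(a-n)\di\eta=\Var_\eta(a).
\]
So \eqref{eq:BL} is an equality for this function, whatever the shape of the potential.

Next let $V=\Phi_K$, where $K$ is smooth with positive curvature. Write $x=ry$ with $y\in\partial K$, and take $f=r^2c(y)$ with $c$ even. Under $\eta$, the variables $r$ and $y$ are independent, the law of $y$ is the normalized cone-volume measure $V_K$, and $\int r^2\di\eta=n$, $\int r^4\di\eta=n(n+2)$. On $\R y\oplus T_y\partial K$ we have $\HH=2\oplus g_K$, so $\Gamma=r^2(2c^2+|\nabla c|_K^2)$. Thus \eqref{eq:BL} becomes
\[
 n\Var_{V_K}(c)\le\int_{\partial K}|\nabla c|_K^2\di V_K ,
\]
which is the local logarithmic Brunn--Minkowski inequality. If the tangential block $g_K$ could be replaced by $(1+\delta)g_K$, the constant $n$ would become $(1+\delta)n$. No $\delta>0$ works for all $K$, because $n$ is optimal for bodies approaching the cube \cite{KM}.
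\end{remark}

\section{Rigidity of the $L_2$ method}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If $V=w(|x|)$, then (i) holds with $T=\frac{w'(|x|)}{|x|}\mathrm{Id}$. This is the inequality of Cordero-Erausquin and Rotem \cite[Theorem 4]{CR}, applied to the partial derivatives of $u$. So (iii) implies (i).

Assume (i). Let $u$ be even and $t\in\R$, and apply \eqref{eq:P} to $\frac12|x|^2+tu$. From $Tx=\nabla V$ and $T\ge-D^2V$ we obtain
\[
 \langle T(x+t\nabla u),x+t\nabla u\rangle\ge\langle\nabla V,x\rangle+2t\langle\nabla V,\nabla u\rangle-t^2\langle D^2V\,\nabla u,\nabla u\rangle .
\]
Also, $\|\mathrm{Id}+tD^2u\|_{\HS}^2=n+2t\Delta u+t^2\|D^2u\|_{\HS}^2$. Hence
\[
 t^2\int\Big(\|D^2u\|_{\HS}^2+\langle D^2V\,\nabla u,\nabla u\rangle\Big)\di\eta+2t\int\mathcal Lu\di\eta+\int\mathcal L\Big(\frac{|x|^2}2\Big)\di\eta\ge0
\]
for all $t$. The discriminant of this polynomial is non-positive, which is (ii).

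Assume (ii). Fix orthonormal vectors $\theta,\xi$, and let $P$ be the orthogonal projection onto $\theta^\perp$. For an odd $\phi\in C_c^\infty(\R)$ and $\varepsilon\in\R$, consider the even function
\[
 u(x)=\tfrac12|Px|^2+\varepsilon\,\phi(\langle x,\theta\rangle)\langle x,\xi\rangle .
\]
At the point $s\theta$ we have
\[
 \nabla u=\varepsilon\phi(s)\xi,\qquad
 \|D^2u\|_{\HS}^2=n-1+2\varepsilon^2\phi'(s)^2,\qquad
 \mathcal Lu=n-1-\varepsilon\phi(s)\,\partial_\xi V .
\]
Apply \eqref{eq:her} to the normalized restriction of $e^{-V}\di x$ to the cylinder $\{|\langle x,\theta\rangle|\le R,\ |Px|\le\delta\}$. Let $\delta\to0$ and then $R\to\infty$. This gives \eqref{eq:her} for the probability measure $\eta_\theta$ on the line $\R\theta$ with density proportional to $e^{-V(s\theta)}$. That density decays exponentially, so an integration by parts gives $\int\langle\nabla V,x\rangle\di\eta_\theta=1$, and hence $\int\mathcal L(|x|^2/2)\di\eta_\theta=n-1$. Therefore
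\[
 \Big(n-1-\varepsilon\int\phi\,\partial_\xi V\di\eta_\theta\Big)^2\le(n-1+C\varepsilon^2)(n-1),
\]
where $C$ does not depend on $\varepsilon$. Since $\varepsilon$ can have either sign and $n\ge2$, we conclude that $\int\phi\,\partial_\xi V\di\eta_\theta=0$. The function $s\mapsto\partial_\xi V(s\theta)$ is odd, and $\phi$ is an arbitrary odd test function, so this function vanishes. Thus $\nabla V(x)$ is parallel to $x$ everywhere, which is (iii).
\end{proof}

\begin{remark}
The loss in \eqref{eq:P} can be as large as the dimension. Let $V=\Phi_K$ with $\partial K$ of class $C^2$, and let $T=\nabla V\otimes\nabla V/\langle\nabla V,x\rangle$. Suppose that \eqref{eq:P} holds for all $\eta$ with $\gamma T$ in place of $T$. Fix $y\in\partial K$, put $\theta=y/|y|$, and choose a unit vector $\xi\perp\theta$ with $\nabla V(y)\in\operatorname{span}(\theta,\xi)$. Set $\tau=\partial_\xi V(y)/\partial_\theta V(y)$, so that $1+\tau^2=|y|^2|\nabla V(y)|^2$. Testing with $\eta_\theta$ and $u=\frac12\langle x,\theta\rangle^2+t\langle x,\theta\rangle\langle x,\xi\rangle$ gives $\gamma(1+t\tau)^2\le1+2t^2$. With $t=\tau/2$, this reads
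\[
 \gamma\le\frac2{1+|y|^2|\nabla\Phi_K(y)|^2}.
\]
When $K$ tends to the cube, the pairs $(y,\nabla\Phi_K(y))$ approximate all pairs $(v,v_ie_i)$ with $v\in\{-1,1\}^n$. For $A\in GL_n$, the average of $|Av|^2|A^{-t}e_i|^2$ over $v$ and $i$ is $\frac1n\|A\|_{\HS}^2\|A^{-1}\|_{\HS}^2\ge n$. So for such bodies $\gamma\le\frac2{n+1}+o(1)$ in every linear position, whereas Theorem \ref{thm:BL} holds with the full matrix $T$.
\end{remark}

\section{Improved concavity for marginals and gauge-symmetric measures}

\begin{proof}[Proof of Theorem \ref{thm:Prekopa}]
By monotone convergence, we may assume that $q$ has compact support. We may also assume that $\int q>0$. Let $Z(t)=\int e^{-V(t,x)}q\di x$, and let $\eta_t$ be the corresponding probability measure. Then
\[
 (\log Z)''=\Var_{\eta_t}(\partial_tV)-\int\partial_t^2V\di\eta_t .
\]
Optimizing over $\xi$ in \eqref{eq:Prekopa} gives $\langle\HH^{-1}\nabla\partial_tV,\nabla\partial_tV\rangle\le\partial_t^2V$. The function $\partial_tV$ is even and of class $C^1$, so Theorem \ref{thm:BL} yields $(\log Z)''\le0$.
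\end{proof}

The hypothesis in \cite{CE} is that, for some $\kappa\in[0,1]$, the Hessian of $V$ in $(t,x)$ is at least $\kappa(at^2+2t\langle\nabla V,\xi\rangle)$ in each direction $(t,\xi)$. It implies \eqref{eq:Prekopa}, because
\[
 \kappa\big(a+2\langle\nabla V,\xi\rangle\big)+\frac{\langle\nabla V,\xi\rangle^2}a\ge\kappa\,\frac{(a+\langle\nabla V,\xi\rangle)^2}a\ge0 .
\]

\begin{proof}[Proof of Proposition \ref{prop:gauge}]
Let $\di\mu_0=q\di x$. If $w$ is constant, \eqref{eq:logBM} is Theorem \ref{thm:OAI}. Otherwise $r(s)=\sup\{r:w(r)\le s\}$ is positive, finite and log-concave for $s>w(0)$, and
\[
 \mu(A)=\int_{w(0)}^\infty G_A(s)\di s,\qquad G_A(s):=e^{-s}\mu_0\big(A\cap r(s)K\big).
\]
Let $M=(1-t)A+_0tB$ and $s=(1-t)s_0+ts_1$. The logarithmic combination is monotone under inclusion, so
\[
 (1-t)\big(A\cap r(s_0)K\big)+_0t\big(B\cap r(s_1)K\big)\subset M\cap r(s)K .
\]
Theorem \ref{thm:OAI} gives $G_M(s)\ge G_A(s_0)^{1-t}G_B(s_1)^t$. The one-dimensional Pr\'ekopa--Leindler inequality now proves \eqref{eq:logBM} for $\mu$.

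For the dimensional inequality we follow \cite{LMNZ}. We may assume that $\mu\ne0$ and $t\in(0,1)$. For $p\in(0,1)$ put $\tau=\big(\frac{1-t}{1-p}\big)^{1-p}\big(\frac tp\big)^p\le1$. By the arithmetic-geometric mean inequality, $(1-t)A+tB$ contains $\tau\big((1-p)A+_0pB\big)$. The density of $\mu$ is non-increasing along rays, so
\[
 \mu\big((1-t)A+tB\big)^{\frac1n}\ge\tau\,\mu(A)^{\frac{1-p}n}\mu(B)^{\frac pn}.
\]
Choosing $p$ with $\frac p{1-p}=\frac{t\,\mu(B)^{1/n}}{(1-t)\,\mu(A)^{1/n}}$ turns the right-hand side into $(1-t)\mu(A)^{\frac1n}+t\mu(B)^{\frac1n}$.
\end{proof}

\end{document}
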